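\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{Aharoni's rainbow cycle problem for any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,t,k)$ be the largest rainbow girth of a simple $n$-vertex graph with $t$ color classes of size at least $k$. Aharoni's generalization of the Caccetta-H\"aggkvist conjecture asserts that $f(n,n,k)\le\lceil n/k\rceil$. Clinch, Goerner, Huynh and Illingworth asked for bounds on $f$ for all $n$, $t$ and $k$. We determine $f$ up to an absolute constant factor for every $t\ge n$:
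\[
f(n,n+s,k)=\Theta\left(\frac{\log (s+2)}{\log\left(1+k(s+1)/n\right)}\right).
\]
When $s+1=o(n/k)$, we show that $f(n,n+s,k)$ is asymptotic to the largest girth of an uncolored graph with about $n/k$ vertices and $s$ more edges than vertices. For $t<n$, we show that $f$ jumps from $\Theta(n/k)$ to infinity at $t=n-(\frac12+o(1))k$. We also show that for every fixed cycle length of at least four, the conjectures of Aharoni and of Caccetta and H\"aggkvist are asymptotically equivalent.
\end{abstract}

\section{Introduction and preliminaries}

Graphs in this paper have at least one vertex, and are simple unless we call them multigraphs. Digraphs have no loops or repeated arcs. Our starting point is a problem from 1978.

\begin{conjecture}[Caccetta and H\"aggkvist \cite{ch}]\label{ch}
Every $n$-vertex digraph with minimum out-degree at least $k\ge1$ has a directed cycle of length at most $\lceil n/k\rceil$.
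\end{conjecture}

Suppose that the edges of a graph are colored, not necessarily properly. The \emph{size} of a color is the number of edges that receive it. A subgraph is \emph{rainbow} if its edges have distinct colors. The \emph{rainbow girth} is the length of a shortest rainbow cycle, and is infinite if there is none. Following \cite{cghi}, let $f(n,t,k)$ be the largest rainbow girth of an $n$-vertex graph with at least $t$ colors, each of size at least $k$. We always assume that $tk\le\binom n2$, so that such graphs exist. Coloring each arc of a digraph by its tail shows that the next conjecture implies Conjecture \ref{ch}.

\begin{conjecture}[Aharoni \cite{adh}]\label{aharoni}
$f(n,n,k)\le\lceil n/k\rceil$.
\end{conjecture}

DeVos et al.\ \cite{devos} settled the case $k=2$. Hompe and Spirkl \cite{hs} proved the conjecture up to a constant factor, and Hompe and Huynh \cite{hh} proved it up to an additive term depending on $k$. Hao, Lei, Liu and Xu \cite{hllx} recently showed that $f(n,n,k)\le n/k+5000$.

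In the colored setting, the number of colors need not equal the number of vertices. This led to the following question.

\begin{question}[Clinch, Goerner, Huynh and Illingworth \cite{cghi}]\label{question}
How large is $f(n,t,k)$ for general $n$, $t$ and $k$?
\end{question}

For $k=1$ this is the classical problem of the largest girth of a graph with $n$ vertices and $t$ edges. For $k=2$ and $t\le n$ the exact answer is in \cite{devos}. For large classes and surplus colors, the following bound was known. Logarithms are in base $2$ throughout.

\begin{theorem}[\cite{hs}]\label{hs}
For $k\ge2$, we have $f(n,n+k,10^9k)\le\max\left\{6,\ \frac{n(\log k)^2}{10k^{3/2}}+14\log k\right\}$.
\end{theorem}

Our main result answers Question \ref{question} up to a constant factor whenever $t\ge n$.

\begin{theorem}\label{main}
For all $n,k\ge1$ and $s\ge0$,
\[
f(n,n+s,k)=\Theta\left(\frac{\log (s+2)}{\log\left(1+k(s+1)/n\right)}\right),
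\]
where the implied constants are absolute.
\end{theorem}

The case $s=0$ is the main theorem of \cite{hs}, apart from the constant. In the setting of Theorem \ref{hs}, the true order is $n\log k/k^2$ when $n\ge k^2$, and the rainbow girth is bounded when $n\le k^{2-\eps}$.

When $s$ is small compared with $n/k$, we also find the leading constant. It comes from a structural statement. The \emph{excess} of a graph is its number of edges minus its number of vertices.

\begin{theorem}\label{subgraph}
For every $\eps>0$ there is a constant $C$ such that, for all $k\ge1$ and $s\ge0$, every $n$-vertex graph with $n+s$ colors of size at least $k$ has a rainbow subgraph of excess at least $s$ with at most $(1+\eps)n/k+C(s+1)$ edges.
\end{theorem}

Let $w(s)$ be the supremum of $\operatorname{girth}(H)/|E(H)|$ over all graphs $H$ of excess at least $s$. For example, $w(0)=1$, $w(1)=2/3$ and $w(2)=1/2$ (see \cite{cghi} for the upper bounds).

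\begin{theorem}\label{sharp}
For every $\eps>0$ there is a constant $C$ such that, for all $n,k\ge1$ and $s\ge0$,
\[
w(s)\left(\frac nk-4s-1\right)\le f(n,n+s,k)\le w(s)\left((1+\eps)\frac nk+C(s+1)\right).
\]
In particular, $f(n,n+s,k)=(1+o(1))\,w(s)\,n/k$ whenever $s+1=o(n/k)$.
\end{theorem}

So color classes of size $k$ divide the largest possible girth by $k$. This is what Conjecture \ref{aharoni} predicts for $s=0$, where the bound of \cite{hllx} is more precise than ours.

With fewer than $n$ colors there need not be any rainbow cycle. Nevertheless, a bound of order $n/k$ survives the loss of almost $k/2$ colors.

\begin{theorem}\label{few}
Let $n>k$.
\begin{enumerate}
\item[(i)] If $t\le n-(k+1)/2$, then $f(n,t,k)=\infty$.
\item[(ii)] For every $\eps>0$ there are $C$ and $k_0$ such that $n/k\le f(n,t,k)\le Cn/k$ whenever $k\ge k_0$ and $n-(\frac12-\eps)k\le t\le n$.
\end{enumerate}
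\end{theorem}

The condition $n>k$ is automatic when $t\ge n/2$. For such $n$, Theorems \ref{main} and \ref{few} give the order of $f(n,t,k)$ for all but $o(k)$ values of $t$.

Estimates up to a constant say little when $n/k$ is bounded. Our last result concerns that range.

\begin{theorem}\label{short}
Let $g\ge4$ and $\beta>0$. Suppose that, for all $n$, every $n$-vertex digraph with minimum out-degree at least $\beta n$ has a directed cycle of length at most $g$. Then $f(n,n,k)\le g$ whenever $k\ge\beta n+4n^{7/8}$.
\end{theorem}

Thus, except possibly for triangles, Conjectures \ref{ch} and \ref{aharoni} have the same asymptotic threshold for each cycle length. We do not prove either conjecture.

Section 2 contains the upper bounds for $n+s$ colors, and Section 3 contains the matching constructions. Theorem \ref{few} is proved in Section 4 and Theorem \ref{short} in Section 5. Section 6 lists open problems.

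The main new tool is Lemma \ref{peel}. It reduces an arbitrary coloring to a small core, a digraph of large out-degree, and a set of surplus edges. We then join the surplus edges up inside the digraph using Lemma \ref{terminals}. That lemma rests on two ideas which also appear in \cite[Lemma 2.2]{hllx}: deducing the growth of balls from Shen's theorem, and routing paths to random vertices. Our version needs no assumption on the girth. The idea of gaining excess by deleting vertices that are not centers of stars goes back to \cite{hs,hh}, and random vertex sets were used for a similar purpose in \cite{ag}.

We use two published results. In the second, the upper bound is due to Bollob\'as and Szemer\'edi, and the lower bound comes from the cubic graphs of logarithmic girth of Erd\H{o}s and Sachs.

\begin{theorem}[Shen \cite{shen}]\label{shen}
Every $n$-vertex digraph with minimum out-degree at least $k\ge1$ has a directed cycle of length at most $\lceil n/k\rceil+73$.
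\end{theorem}

\begin{theorem}[\cite{bs,es}]\label{bs}
$w(s)=\Theta\big(\log(s+2)/(s+1)\big)$.
\end{theorem}

We also use two standard facts. By Tur\'an's theorem, a graph with $q$ vertices and at most $e$ edges has an independent set of size at least $q^2/(q+2e)$. By the Moore bound, a multigraph with $\nu$ vertices and minimum degree at least $D+1\ge3$ has a cycle of length at most $2\log\nu/\log D+2$. Here loops and pairs of parallel edges count as cycles.

\section{$n+s$ colors: upper bounds}

We begin with digraphs. Let $D$ be a digraph with a set $R$ of vertices called \emph{roots}. A set $S\subseteq V(D)$ is \emph{closed} if every vertex of $S\setminus R$ has an out-neighbor in $S$.

\begin{lemma}\label{terminals}
For every $\eps\in(0,1]$ there is a constant $C$ with the following property. Let $D$ be an $n$-vertex digraph in which every vertex outside $R$ has out-degree at least $k\ge1$. Then every $A\subseteq V(D)$ is contained in a closed set of size at most $(1+\eps)n/k+C|A|$.
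\end{lemma}

\begin{proof}
Let $\lambda(v)$ be the least size of a closed set containing $v$. Let $B_r(v)$ be the set of vertices other than $v$ that can be reached from $v$ by a directed path of length at most $r$.

\begin{claim}\label{growth}
If $\lambda(v)>2r$, then $|B_r(v)|\ge k(r-74)$.
\end{claim}

\begin{proof}
We may assume that $r\ge75$. A directed path ending in $R$ is closed, and so is a directed cycle together with a directed path leading to it. Hence $\{v\}\cup B_r(v)$ contains no root and meets no directed cycle of length at most $r$. In particular, no arc goes from $B_{r-1}(v)$ to $v$.

Form a digraph on $B_r(v)$ as follows. Keep the arcs with tail in $B_{r-1}(v)$, and add new arcs from every vertex of $B_r(v)\setminus B_{r-1}(v)$ to every vertex of $B_1(v)$. This digraph has minimum out-degree at least $k$. A cycle of old arcs has length more than $r$. A cycle with a new arc has length at least $r$, since each old arc increases the distance from $v$ by at most one. Theorem \ref{shen} now gives $r\le|B_r(v)|/k+74$.
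\end{proof}

Let $\theta=\eps/76$, and let $X$ contain each vertex independently with probability $\theta/k$. Let $\rho(v)$ be the least $r$ such that $B_r(v)$ meets $X$, with $\rho(v)=\infty$ if there is none. Put
\[
\ell(v)=\min\{\rho(v),\lambda(v)\},\qquad \varphi(r)=\min\{1,e^{-\theta(r-74)}\}.
\]
By Claim \ref{growth}, $\mathbb P(\rho(v)>r)$ is at most $\varphi(r)$ if $r<\lambda(v)/2$, and at most $\varphi(\lfloor r/2\rfloor)$ if $r<\lambda(v)$. Choose $M=M(\eps)$ such that $\sum_{r\ge M/2}\varphi(\lfloor r/2\rfloor)\le1$. If $\lambda(v)>M$, then
\[
\mathbb E\,\ell(v)=\sum_{0\le r<\lambda(v)}\mathbb P(\rho(v)>r)\le\sum_{r\ge0}\varphi(r)+1\le76+\frac1\theta .
\]
Note that $\ell(v)$ is independent of the event $v\in X$.

Call $v$ \emph{final} if $\lambda(v)\le M$ or $\lambda(v)\le\rho(v)$. For a final vertex $v$, let $T(v)$ be a smallest closed set containing $v$. For any other $v$, take a shortest directed path from $v$ to $X\setminus\{v\}$. Let $v^+$ be its last vertex, and let $T(v)$ consist of its other vertices. In both cases, $|T(v)|=\ell(v)$ if $\lambda(v)>M$.

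For each $a\in A$, follow the sequence $a,a^+,a^{++},\dots$ until it repeats or reaches a final vertex. Let $S$ be the union of the sets $T(v)$ over all vertices $v$ met in this way. Then $S$ is closed and contains $A$. Each sequence contains at most one vertex with $\lambda(v)\le M$, and all of its terms lie in $A\cup X$. Therefore
\[
\mathbb E|S|\le M|A|+\left(|A|+\frac{\theta n}{k}\right)\left(76+\frac1\theta\right)=(1+\eps)\frac nk+\left(M+76+\frac1\theta\right)|A| .
\]
Some choice of $X$ therefore gives the required set.
\end{proof}

The next lemma applies to color classes of any shape. Its parameter $L$ will be $2$ when there are few surplus colors, and large when there are many.

\begin{lemma}\label{peel}
Let $k\ge1$, $s,u\ge0$ and $L\ge2$ be integers. Let $G$ have $n$ vertices and at least $n+s$ colors, at most $u$ of which have size less than $k$. Then there are disjoint vertex sets $K\ne\emptyset$, $P$ and $Q$, with union $W$, and distinct colors $c(v)$ for $v\in P\cup Q$, such that:
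\begin{enumerate}
\item[(1)] each $v\in P$ has an edge of color $c(v)$ to $K$;
\item[(2)] each $v\in Q$ has at least $k/(4L)$ edges of color $c(v)$ to $W$;
\item[(3)] $G[W]$ contains a rainbow set $E_0$ of $|K|+s$ edges that uses none of the colors $c(v)$;
\item[(4)] $|K|=O(L^2n/k+s/L+u+1)$, with an absolute implied constant.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k<2^{13}L^2$, take $K=V(G)$. So assume that $k\ge2^{13}L^2$. Delete edges until no color has size more than $k$. We start with $K$ consisting of one vertex and $P=Q=\emptyset$, and enlarge these sets while keeping (1) and (2) true.

Write $U=V(G)\setminus W$. A color is \emph{free} if it is not one of the colors $c(v)$. A free color is \emph{inner} if it has an edge in $G[W]$, and \emph{active} if it is not inner and has size $k$. Only active colors will be assigned to vertices, so inner colors stay inner. We stop as soon as there are $|K|+s$ inner colors, and then (3) holds.

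There are always at least $|U|+|K|+s$ free colors. So, as long as we have not stopped, more than $|U|$ free colors are not inner, and in particular $U\ne\emptyset$. If $|U|\le2u$, we move all of $U$ to $K$, and the process stops. Otherwise there are at least $|U|/2$ active colors. Put $\kappa=k/(2^{11}L)$, and perform one of the following steps.
\begin{enumerate}
\item[(a)] If some $v\in U$ has at least $k/(4L)$ edges of one active color to $W$, move $v$ to $Q$ and assign that color to $v$.
\item[(b)] If some $v\in U$ has edges to $W$ in at least $L$ active colors, move $v$ to $K$.
\item[(c)] If some $v\in U$ has edges to $U$ in at least $\kappa$ active colors, choose one such edge of each of these colors. Move $v$ to $K$. Move the other ends to $P$, assigning to each the color of its edge.
\item[(d)] If there is a set $X\subseteq U$ with $1\le|X|\le64Ln/k$ such that at least $L|X|$ active colors have an edge in $G[X]$, move $X$ to $K$.
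\end{enumerate}

\begin{claim}\label{step}
One of these steps is available.
\end{claim}

\begin{proof}
Suppose that (a), (b) and (c) are not available, and let $\nu=|U|$. The active colors have at least $k\nu/2$ edges, none of which is in $G[W]$. Since (a) and (b) fail, each vertex of $U$ sends at most $k/4$ of these edges to $W$. So at least $k\nu/4$ of them are in $G[U]$. In particular, $\nu>k/2$.

From now on we consider only edges in $G[U]$. Let $\Delta=8\kappa=k/(256L)$. A color with a vertex of degree at least $\Delta$ meets at least $\Delta$ vertices. Since (c) fails, there are at most $\kappa\nu/\Delta=\nu/8$ such active colors. Hence the active colors of maximum degree less than $\Delta$ have at least $k\nu/8$ edges in total.

Let $x=\lceil32L\nu/k\rceil$ and $p=x/\nu$. Then $2\le x\le\nu$ and $32L/k\le p\le64L/k$. Let $X$ be a uniformly random $x$-element subset of $U$. A given pair of vertices lies in $X$ with probability $\pi\ge p^2/2$. For three or four given vertices, the probability is at most $\pi p$ or $\pi p^2$, respectively.

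Consider a color with $e\le k$ edges and maximum degree less than $\Delta$. It has at most $e\Delta$ pairs of adjacent edges. By the Bonferroni inequality, it has an edge in $G[X]$ with probability at least
\[
e\pi-e\Delta\pi p-\frac{e^2}{2}\pi p^2\ge e\pi\left(1-\Delta p-\frac{kp^2}{2}\right)\ge\frac{e\pi}{2}\ge\frac{ep^2}{4}.
\]
So the expected number of active colors with an edge in $G[X]$ is at least $k\nu p^2/32=kpx/32\ge Lx$. Thus (d) is available.
\end{proof}

Every step shrinks $U$, so the process stops. It remains to check (4). Let $b$ count the vertices put in $K$ at the start, by steps (c), or by the final move of $U$. Each step (c) removes more than $\kappa$ vertices from $U$, so $b\le1+n/\kappa+2u$.

Let $y$ count the vertices put in $K$ by steps (b) and (d), not including the last step of the process. These steps created at least $Ly$ inner colors. The process had not stopped before its last step, so $Ly<b+y+s$, and hence $y\le b+2s/L$. A last step of type (b) or (d) adds at most $1+64Ln/k$ further vertices. This gives (4).
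\end{proof}

The two lemmas give Theorem \ref{subgraph} up to a constant factor, even if some colors are small.

\begin{corollary}\label{rough}
Let $G$ have $n$ vertices and at least $n+s$ colors, at most $u$ of which have size less than $k$. Then $G$ has a rainbow subgraph of excess at least $s$ with $O(n/k+s+u+1)$ edges.
\end{corollary}

\begin{proof}
Apply Lemma \ref{peel} with $L=2$. Form a digraph on $W$ with roots $K\cup P$ by directing, for each $v\in Q$, the edges of color $c(v)$ at $v$ away from $v$. By Lemma \ref{terminals}, the ends of the edges in $E_0$ lie in a closed set $S$ of size $O(n/k+|K|+s)$.

For each $v\in S\setminus K$, choose an edge of color $c(v)$ from $v$ to $S\cup K$. Together with $E_0$, these edges form a rainbow graph on $S\cup K$ with $|S\cup K|+s$ edges.
\end{proof}

To obtain the right constant, we will trade spare excess for a smaller subgraph. Call a graph \emph{$j$-minimal} if it has excess at least $j$ and no proper subgraph does.

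\begin{lemma}\label{threads}
\begin{enumerate}
\item[(i)] For $j\ge0$, a $j$-minimal graph has excess exactly $j$ and minimum degree at least two. If $j\ge1$, it is a subdivision of a multigraph with at most $3j$ edges.
\item[(ii)] Let $\sigma\ge s\ge0$. A graph with $e$ edges and excess at least $\sigma$ has a subgraph of excess at least $s$ with at most $e\left(\frac{s+1}{\sigma+1}\right)^{1/3}$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence of (i) follows from minimality. If $j\ge1$, then no component is a cycle. Suppressing the vertices of degree two leaves a multigraph of minimum degree at least three, with say $\nu$ vertices and $\nu+j\ge3\nu/2$ edges. So $\nu+j\le3j$.

For (ii), consider a $j$-minimal graph with $j\ge1$. Delete the edges and internal vertices of the longest of its at most $3j$ subdivided edges. The excess drops by one, and the number of edges is multiplied by at most $1-1/(3j)$. Do this for $j=\sigma,\sigma-1,\dots,s+1$, each time passing to a $j$-minimal subgraph first. The bound follows because
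\[
\prod_{j=s+1}^{\sigma}\left(1-\frac1{3j}\right)\le\exp\left(-\frac13\sum_{j=s+1}^{\sigma}\frac1j\right)\le\left(\frac{s+1}{\sigma+1}\right)^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{subgraph}]
If $k=1$, take one edge of each color. So assume that $k\ge2$, that $\eps\le1$, and that there are exactly $n+s$ colors, each of size exactly $k$. To each vertex that is the center of a color class forming a star, assign one such color. Let $N$ be the set of the remaining vertices, and let $q=|N|$. Exactly $q+s$ colors are unassigned, and they include all classes that are not stars.

Let $C_1$ be the constant of Lemma \ref{terminals} for $\eps/2$, and let $\delta=\eps/(6C_1)$. Let $M$ be a large absolute integer constant, to be chosen below. Put
\[
z=2M(s+1),\qquad p_0=\frac{1}{8(4/\delta+8)}<\frac1{16}.
\]

Suppose first that $q\le\delta n/k+z/p_0$. Direct the assigned stars away from their centers, and take $N$ as the set of roots. Choose one edge of each unassigned color. Let $A$ consist of $N$, the ends of the chosen edges, and one arbitrary vertex. Lemma \ref{terminals} gives a closed set $S\supseteq A$ with
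\[
|S|\le\left(1+\frac\eps2\right)\frac nk+C_1(3q+2s+1)\le(1+\eps)\frac nk+O_\eps(s+1).
\]
Take the $q+s$ chosen edges, together with one arc into $S$ from each vertex of $S\setminus N$. This is a rainbow graph on $S$ with $|S|+s$ edges, as required.

Now suppose that $q>\delta n/k+z/p_0$. Then $s<q\le n$. So at most $2n\le2kq/\delta$ classes are stars, and at most $2q$ are not. Let $Z$ be a uniformly random $z$-element subset of $N$, and let $p=z/q<p_0$. Any $j$ given vertices lie in $Z$ with probability at most $p^j$. Call a color \emph{lost} if it has no edge in $G-Z$, and \emph{damaged} if it has fewer than $k/2$ edges there.

The center of a star class is not in $N$. So a star is lost with probability at most $p^k$, and damaged with probability at most $2^kp^{k/2}\le2^{-k}\le1/k$. Any other class contains two disjoint edges or is a triangle. It is therefore lost only if $Z$ contains one of at most four given pairs, which has probability at most $4p^2$. It loses at most $2pk$ edges in expectation, so it is damaged with probability at most $4p$.

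Since $kp^{k-2}\le2$, the expected number of lost colors is at most
\[
\frac{2kq}{\delta}p^k+8qp^2\le\left(\frac4\delta+8\right)pz\le\frac z8 .
\]
The expected number of damaged colors is at most $2n/k+8z$. By Markov's inequality, we can choose $Z$ so that at most $z/2$ colors are lost and at most $4n/k+16z$ are damaged.

Now $G-Z$ has $n-z$ vertices and at least $(n-z)+M(s+1)$ colors. Apply Corollary \ref{rough} with $\lceil k/2\rceil$ in place of $k$. It gives a rainbow subgraph of excess at least $M(s+1)$ with at most $C_2(n/k+M(s+1))$ edges, where $C_2$ is an absolute constant that does not depend on $M$. Choose $M\ge C_2^3$. By Lemma \ref{threads}(ii), this graph has a subgraph of excess at least $s$ with at most $n/k+M(s+1)$ edges.
\end{proof}

When $s$ is much larger than $n/k$, we use Lemma \ref{peel} with a large value of $L$.

\begin{lemma}\label{moore}
There is an absolute constant $C_0$ such that, if $m=n/k$ and $s\ge C_0m$, then
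\[
f(n,n+s,k)=O\left(\frac{\log s}{\log(s/m)}\right).
\]
\end{lemma}

\begin{proof}
Note that $m>2$, since $nk\le\binom n2$. Apply Lemma \ref{peel} with $u=0$ and $L=\lfloor(s/m)^{1/3}\rfloor$. Then $L^2m\le s/L$, and so $|K|=O(s/L)$.

Let $I$ consist of $K$ and a random subset of $W$, containing each vertex independently with probability $\min\{1,12L/k\}$. Call $v\in W$ \emph{good} if $v\in I$ or $v$ has an edge of color $c(v)$ to $I$. Every vertex of $K\cup P$ is good. A vertex of $Q$ fails to be good with probability at most $e^{-3}<1/16$. By Markov's inequality, we can choose $I$ so that $|I\setminus K|\le24Lm$ and at least half of the edges in $E_0$ have two good ends. Then $|I|=O(s/L)$.

For each good vertex $v\notin I$, fix one edge of color $c(v)$ from $v$ to a vertex $v^*\in I$. For $v\in I$, let $v^*=v$. Form a multigraph on $I$ with an edge $x^*y^*$ for each $xy\in E_0$ with two good ends. Its average degree is at least $s/|I|=\Omega(L)$. If $C_0$ is large enough, then $|I|\le s$, and the multigraph has a subgraph of minimum degree at least $\sqrt L+1\ge3$. By the Moore bound, it has a cycle of length $O(\log s/\log(s/m))$.

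Replace each edge $x^*y^*$ of this cycle by the walk $x^*,x,y,y^*$, which has length at most three. We obtain a closed walk in the rainbow graph formed by $E_0$ and the edges $vv^*$. This walk uses some edge of $E_0$ exactly once, so it contains a cycle.
\end{proof}

\section{$n+s$ colors: lower bounds}

All of our examples come from one construction.

\begin{lemma}\label{blowup}
Let $H$ be a graph whose vertices are partitioned into sets $X$ and $Y$. Suppose that the edges of $H$ are oriented so that every head is in $X$ and every vertex of $X$ has out-degree at most one. Replace each vertex of $X$ by $k$ copies, and keep one copy of each vertex of $Y$. For each arc $vx$ and each copy $v'$ of $v$, join $v'$ to all copies of $x$, using a new color. The resulting graph has rainbow girth at least the girth of $H$.
\end{lemma}

\begin{proof}
A rainbow cycle projects to a closed walk of the same length in $H$. It suffices to show that this walk contains a cycle.

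Suppose that the rainbow cycle contains some $y\in Y$. Its two edges at $y$ have different colors, so they come from different edges of $H$. The walk visits $y$ only once, so it contains a cycle.

Otherwise, each vertex of the rainbow cycle is the tail of at most one of its edges. So the cycle is directed, and the walk is a closed directed walk, which contains a cycle.
\end{proof}

\begin{corollary}\label{lift}
If some graph $H_0$ of excess at least $s$ has at most $(n-s)/k$ vertices, then $f(n,n+s,k)\ge\operatorname{girth}(H_0)$.
\end{corollary}

\begin{proof}
We may assume that $H_0$ is $s$-minimal, with $\nu$ vertices. Every component contains a cycle, so we can orient $\nu$ of the edges to give each vertex out-degree one. Let $X=V(H_0)$. Subdivide each of the other $s$ edges with a vertex of $Y$. Then attach $n-s-k\nu$ further vertices of $Y$ as leaves, and orient all edges at $Y$ towards $X$. Lemma \ref{blowup} gives a graph with $n$ vertices and $k\nu+2s+(n-s-k\nu)=n+s$ colors of size $k$.
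\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound follows from Theorem \ref{subgraph} and the definition of $w(s)$.

For the lower bound, we may assume that $w(s)(n/k-4s-1)>3$, since $f\ge3$ always. Let $m_0=\lfloor(n-s)/k\rfloor\ge n/k-s-1$. If $s=0$, apply Corollary \ref{lift} to a cycle of length $m_0$.

If $s\ge1$, let $H$ be an $s$-minimal graph for which $\operatorname{girth}(H)/|E(H)|$ is arbitrarily close to $w(s)$. Put $\lambda=(m_0-3s)/|E(H)|$. By Lemma \ref{threads}(i), $H$ consists of at most $3s$ subdivided edges. Replace each of them, of length $\ell$ say, by one of length $\lceil\lambda\ell\rceil$. The result has excess $s$ and at most $m_0$ edges. Its girth is at least $\lambda\operatorname{girth}(H)$, which is arbitrarily close to $w(s)(m_0-3s)>3$. In particular it is simple, and Corollary \ref{lift} applies.
\end{proof}

For large $s$ we need the following version of the usual greedy construction of graphs of large girth.

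\begin{lemma}\label{greedy}
Let $a,t\ge b\ge1$ and $\gamma\ge2$ be integers, and let $D=\lceil4t/b\rceil$. If $D^\gamma\le b/2$, then there is a bipartite graph with parts of sizes $a$ and $b$, with $t$ edges, and with girth more than $\gamma$.
\end{lemma}

\begin{proof}
Add edges one at a time, keeping the maximum degree at most $D$ and the girth more than $\gamma$. While there are fewer than $t$ edges, fewer than $b/4$ vertices in each part have degree $D$. Choose a vertex $x$ of degree less than $D$ in the first part. At most $D^\gamma\le b/2$ vertices are within distance $\gamma-1$ of $x$. So some vertex of the second part has degree less than $D$ and is at distance at least $\gamma$ from $x$. Join it to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $m=n/k>2$ and
\[
\Phi=\frac{\log(s+2)}{\log(1+(s+1)/m)} .
\]
If $s\ge C_0m$, the upper bound is Lemma \ref{moore}. If $s<C_0m$, then Theorems \ref{sharp} and \ref{bs} give
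\[
f(n,n+s,k)=O\left(\frac{m\log(s+2)}{s+1}\right)=O(\Phi).
\]

We turn to the lower bound. If $s+1\le m/10$, then the same two theorems give $f(n,n+s,k)\ge w(s)m/2=\Omega(\Phi)$.

So let $s+1>m/10$. Since $s+2\le m(1+(s+1)/m)$, we have
\begin{equation}\label{phi}
\Phi\le1+\frac{\log m}{\log(1+(s+1)/m)} .
\end{equation}
As $f\ge3$, we may assume that $m$ is large. Put $b=\lfloor m/4\rfloor$, and let
\[
(a,t)=\begin{cases}(b,\ 2b+s)&\text{if }s\le n/2,\\ (n-kb,\ n+s)&\text{if }s>n/2.\end{cases}
\]
In both cases $D=\lceil4t/b\rceil=O(1+s/m)$, so $\log D=O(\log(1+(s+1)/m))$. Let $\gamma=\lfloor\log(b/2)/\log D\rfloor$. By \eqref{phi}, $\Phi=O(\gamma+1)$. It therefore suffices to show that $f(n,n+s,k)>\gamma$, and we may assume that $\gamma\ge2$.

Take the graph given by Lemma \ref{greedy}. If $s\le n/2$, it has excess $s$ and $2b\le(n-s)/k$ vertices, so Corollary \ref{lift} applies. If $s>n/2$, let $X$ be the part of size $b$, orient all edges towards $X$, and apply Lemma \ref{blowup}. The result has $n$ vertices, $n+s$ colors of size $k$, and rainbow girth more than $\gamma$.
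\end{proof}

\section{$n-d$ colors}

With $d$ colors missing, we try to delete $d$ more vertices than the number of colors we destroy. A color made of two large stars survives if we keep one of their centers. Choosing the vertices to delete is therefore a problem about independent sets.

\begin{proof}[Proof of Theorem \ref{few}]
For (i), take vertices $v_1,\dots,v_n$. For each $i\ge2$, join $v_i$ to $\min\{i-1,k\}$ earlier vertices, using a new color. No cycle is rainbow, because the two edges at its last vertex have the same color. There are $n-k$ colors of size $k$. For each $1\le j<k/2$, merge the colors of sizes $j$ and $k-j$, which creates no rainbow cycle. Delete any small color that remains. This leaves $n-k+\lfloor(k-1)/2\rfloor=\lfloor n-(k+1)/2\rfloor$ colors of size $k$.

The lower bound in (ii) is trivial if $n\le2k$. Otherwise, join each $i\in\mathbb Z_n$ to $i+1,\dots,i+k$ in color $i$. Every rainbow cycle then moves forwards at each step, so it has length at least $n/k$.

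For the upper bound, we may assume that $\eps\le1/4$ and that there are exactly $n-d$ colors, each of size exactly $k$, where $d=\lfloor(\frac12-\eps)k\rfloor$. Call a vertex \emph{heavy} if it meets at least $(1-\eps/2)k$ edges of one color, and assign that color to it. No color is assigned twice, since $2(1-\eps/2)k-1>k$. Let $N$ be the set of vertices that are not heavy, and let $q=|N|$. Exactly $q-d$ colors are unassigned.

If $q\le(1-\eps)k$, delete $N$. Some vertex remains, since $n>k$, and each remaining vertex still meets at least $\eps k/2$ edges of its own color. Directing these edges away from it, we obtain a rainbow cycle of length $O(n/(\eps k))$ from Theorem \ref{shen}.

So assume that $q>(1-\eps)k$, which gives $q-2d>\eps k$. Let $\delta=\eps^6/2^{18}$. A \emph{center} of a color is a vertex that meets at least $\delta k$ of its edges. Form a graph $\Gamma$ on $N$ as follows: for each unassigned color with at least two centers in $N$, join one pair of these centers. Then $\Gamma$ has at most $q-d$ edges. By Tur\'an's theorem, it has an independent set $I$ with
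\[
|I|\ge\frac{q^2}{3q-2d}=d+\frac{(q-d)(q-2d)}{3q-2d}\ge d+\frac{\eps k}{4}.
\]
The first inequality also gives $|I|\ge q/3$.

\begin{claim}\label{spread}
Each unassigned color contains a set $F$ of at least $\delta k$ edges such that every vertex of $I$ meets at most $(2\delta/\eps)|F|$ edges of $F$.
\end{claim}

\begin{proof}
If the color has a center outside $I$, let $F$ consist of its edges at that center. Each vertex of $I$ meets at most one edge of $F$, which suffices when $k$ is large.

Otherwise all centers are in $I$. Since $I$ is independent in $\Gamma$, there is at most one center. Let $F$ consist of the edges of the color that do not meet a center. As no vertex of $I$ is heavy, $|F|\ge\eps k/2$. Every vertex meets fewer than $\delta k$ edges of $F$.
\end{proof}

Let $p=(d+\eps k/8)/|I|$. Since $d+\eps k/4\le k/2$, we have $1-p\ge\eps/4$ and $pq\le3k/2$. Let $Z$ contain each vertex of $I$ independently with probability $p$.

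Fix an unassigned color, let $F$ be as in Claim \ref{spread}, and let $Y$ count the edges of $F$ in $G-Z$. Then $\mathbb EY\ge\eps^2|F|/16$. For two edges, possibly equal, the covariance of their contributions to $Y$ is at most $p$ times their number of common ends in $I$. Hence
\[
\operatorname{Var}Y\le p\sum_{v\in I}\deg_F(v)^2\le\frac{4p\delta}{\eps}|F|^2 .
\]
Say that the color \emph{fails} if $Y<\eps^2|F|/32$. By Chebyshev's inequality, this has probability at most $2^{12}p\delta/\eps^5$. So the expected number of colors that fail is at most $2^{12}pq\delta/\eps^5\le\eps k/32$.

The size of $Z$ has mean $d+\eps k/8$ and variance at most $k/2$. By the inequalities of Markov and Chebyshev, for large $k$ we can choose $Z$ so that at most $\eps k/16$ colors fail and
\[
d+\frac{\eps k}{16}\le|Z|\le\frac k2 .
\]
Each assigned color keeps at least $(1-\eps/2)k-k/2\ge k/4$ edges. Thus $G-Z$ has $n-|Z|$ vertices, and it has at least $n-d-\eps k/16\ge n-|Z|$ colors of size at least $\eps^2\delta k/32$. Discard the other colors, and apply Corollary \ref{rough} with $s=u=0$. We obtain a rainbow subgraph of excess at least zero with $O_\eps(n/k)$ edges, and it contains a cycle.
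\end{proof}

\section{$n$ colors}

We now show that a coloring with no rainbow $4$-cycle is close to one that comes from a digraph. Ding, Hu, Wang and Yang \cite{dhwy} obtained a reduction of this kind for properly colored cycles under a minimum color degree condition.

\begin{proof}[Proof of Theorem \ref{short}]
Let $G$ have $n$ vertices and $n$ colors, each of size exactly $k$. We may assume that $G$ has no rainbow $4$-cycle. Orient each edge away from an end that meets at least as many edges of its color as the other end does. If $j$ edges of one color enter a vertex, then each of their tails meets at least $j$ edges of that color. Hence $j^2\le2k\le n$.

Fix distinct vertices $a$ and $b$, and consider the paths $a\leftarrow v\rightarrow b$ whose two edges have different colors. Each color occurs on at most $2\sqrt n$ of them. Any two of them share a color, since otherwise they form a rainbow $4$-cycle. So there are at most $4\sqrt n$ such paths.

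For each vertex $v$, choose a most frequent color among the edges leaving $v$. Let $h(v)$ count the edges leaving $v$ in that color, and let $x(v)$ count the other edges leaving $v$. At least $x(v)^2$ ordered pairs of edges leaving $v$ have different colors. Therefore $\sum_vx(v)^2\le4n^{5/2}$. Since $G$ has $nk$ edges, the Cauchy-Schwarz inequality gives
\[
\sum_v(k-h(v))=\sum_vx(v)\le2n^{7/4}.
\]

Every term on the left is nonnegative. So at most $n^{7/8}$ vertices have $h(v)<k-2n^{7/8}$. Delete these vertices, and at each remaining vertex keep only the outgoing edges of its chosen color. The resulting digraph has minimum out-degree at least $k-3n^{7/8}\ge\beta n$, so it has a directed cycle of length at most $g$. The remaining vertices have chosen distinct colors, because $2(k-2n^{7/8})>k$. Hence this cycle is rainbow.
\end{proof}

Excluding rainbow triangles alone does not force such a structure. This can be seen from a graph of Aharoni, DeVos and Holzman \cite[Section 3]{adh}. Let $k\ge2$, and join an independent set of $k+1$ vertices completely to two disjoint cliques of size $k$. Give each vertex of the independent set two colors, one for its edges to each clique. Split each clique into stars of sizes $1,\dots,k-1$, and give a common color to the star of size $j$ in the first clique and the star of size $k-j$ in the second.

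This graph has $n=3k+1$ vertices, $n$ colors of size $k$, and no rainbow triangle. So it attains the bound in Conjecture \ref{aharoni}, although only $k+1$ of its vertices are centers of color classes that are stars. It is therefore an extremal example not inherited from Conjecture \ref{ch}, of the kind asked for in \cite[Section 4]{hs}.

\section{Further Work}

Theorem \ref{few} leaves $o(k)$ values of $t$ undecided. We expect the construction in part (i) to be optimal.

\begin{conjecture}
If $n>k$ and $t\ge n-k/2$, then $f(n,t,k)$ is finite.
\end{conjecture}

This is trivial for $k=1$, and it holds for $k=2$ by \cite{devos}. It would also be interesting to know how fast $f$ grows as $t$ decreases to this threshold.

Can the factor $1+\eps$ be removed from Theorem \ref{subgraph}, at the cost of an absolute constant $C$? For $s=0$ this is the theorem of \cite{hllx}. The first step would be to remove the same factor from Lemma \ref{terminals}, which is a question about digraphs alone.

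Finally, we do not know whether Theorem \ref{short} holds for $g=3$. The example in Section 5 shows that a proof would have to handle extremal colorings that do not come from digraphs.

\end{document}
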